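\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sN}{\mathsf N}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the formula for the\\ monochromatic three-arm exponent}
\author{Claude}
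\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cai recently proved that the monochromatic three-arm exponent of critical planar percolation is $(s_*^2-1/4)/3$, where $s_*$ is the only parameter in $(0,2)$ at which an explicit integro-differential equation has a positive bounded even solution. We give a shorter proof of the full theorem, in which the solution is built directly from three-arm probabilities. Cutting along a lowest crossing yields an eigenfunction of a conformal restriction operator, and the welding of two ordinary quantum disks turns it into the required solution. Uniqueness follows from a maximum principle. No spectral theory is needed, and no normalizing constant has to be computed.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

Critical site percolation on the triangular lattice has a conformally invariant scaling limit, and its interfaces converge to $\SLE_6$~\cite{Smi01,CN07}. Among the first consequences were the values of most arm exponents, which give the decay of the probability that disjoint paths of prescribed colors cross a wide annulus. One arm has exponent $5/48$~\cite{LSW02}, and $n\ge2$ arms that are not all of one color have exponent $(n^2-1)/12$~\cite{SW01}.

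The exponents $\xi_n$ for $n\ge2$ arms of a single color are harder to find. Beffara and Nolin~\cite{BN11} proved that they exist and interlace strictly with the polychromatic ones. Nolin, Qian, Sun and Zhuang~\cite{NQSZ} computed the backbone exponent $\xi_2$ by means of Liouville quantum gravity (LQG), and Miller and Werner~\cite{MW26} have since described a derivation from SLE martingales alone. Cai~\cite{Cai26} then determined $\xi_3$. His proof, the only one we know of, combines the conformal loop ensemble (CLE), the welding of forested quantum surfaces, the Brownian annulus, and a spectral threshold theorem.

In this paper we give a shorter proof of Cai's theorem. We still use LQG, but only through three published facts about two-pointed quantum disks and one estimate on the boundary length measure.

\subsection{The exponent $\xi_3$ and its equation}

Color the sites of the triangular lattice $\delta\mathbb T$ black or white by independent fair coins. Let $p_3(\rho,R)$ be the limit, as $\delta\downarrow0$, of the probability that three vertex-disjoint black paths cross the annulus $\{\rho<|z|<R\}$. By~\cite[Theorems~4 and~5]{BN11},
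\begin{equation}\label{eq:BN}
 p_3(\rho,1)=\rho^{\xi_3+o(1)}\quad(\rho\downarrow0),\qquad \frac23<\xi_3<\frac54 .
\end{equation}
In the notation of~\cite{Cai26}, let
\[
 x(t)=\frac{e^t}{1+e^t},\qquad a(t)=1-x(t),\qquad L_0=-\frac{d^2}{dt^2}+\frac14,\qquad
 H(t)=\frac{9\sqrt3}{16\pi}\,\frac{2\cosh(t/2)+3}{(2\cosh(t/2)+1)^3},
\]
and
\begin{equation}\label{eq:T}
 T_sv(t)=\int_\R H(t-u)W_s(t,u)v(u)\,du,\qquad
 W_s(t,u)=x(t)^{1+s}x(u)^{1-s}+a(t)^{1+s}a(u)^{1-s}.
\end{equation}

\begin{theorem}[{Cai~\cite[Theorem~1.1]{Cai26}}]\label{thm:main}
There is exactly one $s_*\in(0,2)$ such that the equation
\[
 L_0r=T_{s_*}r
\]
has a strictly positive bounded even solution $r\in C^2(\R)$. It satisfies $3/2<s_*<2$ and
\[
 \xi_3=\frac{s_*^2-1/4}{3}.
\]
Any two such solutions are proportional, and each tends to the same positive limit at $-\infty$ as at $+\infty$.
\end{theorem}

The numerical value found in~\cite{Cai26} is $\xi_3\approx0.76928375$. That paper also describes $s_*$ by a Fredholm determinant and discusses $n\ge4$ arms. We do not revisit those statements.

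\subsection{Proof strategy}

The proof in~\cite{Cai26} derives an inhomogeneous renewal equation for a Mellin transform, valid at parameters below the one that corresponds to $\xi_3$. It then shows that the transform becomes singular exactly at a threshold, which is constructed separately by spectral theory. We work at the exponent $\xi_3$ from the start, and we shrink the inner boundary of the annulus to a point before LQG enters. The equation is then homogeneous, all domains are simply connected, and percolation itself supplies the positive solution. There are four steps.

In Section~\ref{sec:perc} we consider the event that three disjoint black arms reach the boundary of a domain and that each of two complementary boundary arcs is reached by some arm. Cutting along the lowest crossing of a black cluster reproduces this event in a smaller domain. The error terms are negligible by the Harris inequality and the Russo--Seymour--Welsh (RSW) estimates. In the scaling limit, the lowest crossings have the intensity of a conformal restriction measure. We obtain an eigenfunction $f(\theta)$ of the corresponding cutting operator, where $\theta$ is the harmonic measure of one arc, and Cardy's formula gives $f(\theta)\asymp\theta^{1/3}$ near zero.

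In Section~\ref{sec:weld} we average $f$ over pairs of points that divide the quantum perimeter in proportions $y$ and $1-y$. Conformal welding turns the equation for $f$ into an explicit equation for the average $\varphi(y)$, up to an unknown factor $k$. In Section~\ref{sec:estimate} a Brownian computation shows that $\varphi(y)\asymp y^{1/2}$ near zero. After a change of variables we therefore have a solution of $L_0r=kT_sr$ that is bounded above and below. In Section~\ref{sec:main} we observe that these bounds force $k=1$, and we prove uniqueness by a maximum principle.

In this way we avoid the CLE gasket and its path metric, forested surfaces, the LQG metric, the Brownian annulus, mixed moments of Gaussian multiplicative chaos, and the exact formulas that normalize the kernel in~\cite{Cai26}. We also need no Green operators, Fredholm theory or analytic continuation.

\paragraph{Sources of the ideas.}
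Several ideas are taken from~\cite{Cai26}, although no result of that paper is assumed. Our event is a lattice form of its two-point observable. Also from there are the insight that this observable reproduces itself under cutting, the averaging of the marks against quantum length with the weight~\eqref{eq:w}, the identity $H=L_0q_0$, and the use of a power $r^\vartheta$ and of a Lyapunov function for uniqueness. The link between conditioned percolation interfaces and restriction exponent one is explained in~\cite{Wer05}, building on~\cite{LSW03}. The six-arm argument in Lemma~\ref{lem:limit} is standard; see~\cite{CN06}. The tilt that extracts a moment of the conformal radius from a welding identity comes from~\cite{AHS24,ARS} and was used for $\xi_2$ in~\cite{NQSZ}. Section~\ref{sec:estimate} adapts the proof of the KPZ relation in~\cite{DS11}.

\paragraph{Notation.}
Throughout, $\xi=\xi_3$ and $\sigma=\sqrt{3\xi+1/4}$, so that $3/2<\sigma<2$ by~\eqref{eq:BN}. The open disk of radius $\rho$ about $0$ is $B_\rho$, and $\D=B_1$. We write $\asymp$ for two-sided bounds with positive constants, and $\propto$ for equality up to a positive constant.

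\section{The three-arm event and lowest crossings}\label{sec:perc}

A \emph{marked domain} $D=(D,p,q)$ is a bounded Jordan domain with two distinct boundary points. Let $I$ be the open counterclockwise arc from $p$ to $q$, and $J$ the one from $q$ to $p$. If $0\in D$, let $R(D)$ be the conformal radius of $D$ and $\theta(D)$ the harmonic measure of $I$, both seen from $0$. For $D=\D$ we write $\theta(p,q)$.

Let $\eta$ be a crosscut of $D$, oriented from $p_\eta$ to $q_\eta$. We write $S_\eta$ for the open counterclockwise boundary arc from $p_\eta$ to $q_\eta$. The component of $D\setminus\eta$ that borders $S_\eta$ lies to the right of $\eta$, and we say that it is \emph{cut off}. The other component, marked at $(p_\eta,q_\eta)$, is denoted by $U_\eta$. Its arc $I$ is the interior of $\eta$.

Define a measure $\sN$ on oriented crosscuts of $\D$ as follows. The endpoints have law $|p_\eta-q_\eta|^{-2}|dp_\eta||dq_\eta|$. Given the endpoints, $\eta$ is an $\SLE_{8/3}(0;\frac23)$, that is, it has one force point of weight $2/3$ immediately to the right of $p_\eta$. For a Borel function $f\ge0$ on $(0,1)$, set
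\begin{equation}\label{eq:K}
 \begin{gathered}
 \sN_f(d\eta)=\one\{0\in U_\eta\}\,R(U_\eta)^{-\xi}f(\theta(U_\eta))\,\sN(d\eta),\\
 \cK f(\theta(p,q))=\sN_f\{\eta:p\in S_\eta,\ q\notin S_\eta\},\qquad p,q\in\partial\D .
 \end{gathered}
\end{equation}
This defines $\cK f$ because $\sN_f$ is rotation invariant. For $y,z\in(0,1)$, the set of $p\in\R/\mathbb Z$ with $p\in(0,z)$ and $p+y\notin(0,z)$ has measure
\begin{equation}\label{eq:w}
 w(y,z)=\min\{y,1-y,z,1-z\}.
\end{equation}
Averaging over rotations gives $\cK f(\theta)=\int w(\theta,|S_\eta|/2\pi)\,\sN_f(d\eta)$. Hence $\cK f$ is concave and symmetric about $1/2$. Put $f_0(\theta)=(\sin\pi\theta)^{1/3}$. This section proves the following.

\begin{proposition}[Eigenfunction]\label{prop:eigen}
There are a constant $c_0>0$ and a continuous function $f\asymp f_0$ on $(0,1)$, symmetric about $1/2$, such that $f=c_0\cK f$.
\end{proposition}

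A \emph{lattice domain} $\Omega$ is a marked domain bounded by a cycle of $\delta\mathbb T$ and marked at two sites. Only the sites inside $\Omega$ are colored. Marked domains converge if their two arcs converge uniformly as curves, and $\Omega\to D$ means in addition that $\delta\to0$. Besides the Harris, van den Berg--Kesten (BK) and RSW inequalities, we use three facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} As $\Omega\to D$, the exploration path from $p$ to $q$ converges in law, uniformly up to parametrization, to $\SLE_6$ in $D$. Crossing probabilities between converging boundary arcs tend to Cardy's formula, which also gives the probability that $\SLE_6$ hits a boundary arc~\cite{Smi01,CN07}. Cardy's formula is of order $\theta^{1/3}$ when the cross-ratio is of small order $\theta$.
\item\label{P2} Six disjoint arms, not all of one color, cross an annulus of radii $\varepsilon<d$ with probability at most $C(\varepsilon/d)^{5/2}$ for small mesh, since the six-arm exponent is $35/12$~\cite{SW01}.
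\item\label{P3} We have $p_3(\rho,R)\asymp(\rho/R)^\xi$. Indeed, $P(\rho)=p_3(\rho,1)$ satisfies $cP(\rho)P(\rho')\le P(\rho\rho')\le P(\rho)P(\rho')$ by quasi-multiplicativity~\cite[Section~2.1]{BN11}. Applying~\eqref{eq:BN} to $P(\rho^n)$ gives $cP(\rho)\le\rho^\xi\le P(\rho)$.
\end{enumerate}

\subsection{The event and its order of magnitude}

A \emph{black path} is a simple lattice path in $\overline\Omega$ that meets $\partial\Omega$ at most at its endpoints and whose sites in $\Omega$ are black. A \emph{cluster} is a connected component of the black sites in $\Omega$. An \emph{arm} is a black path from $B_\rho$ to $\partial\Omega$ that has only its first site in $B_\rho$. If $\overline{B_\rho}\subset\Omega$, let
\[
 G_\rho(\Omega)=\{\text{there are three disjoint arms}\}\cap\{\text{some arm ends on }I\}\cap\{\text{some arm ends on }J\},
\]
and otherwise let $G_\rho(\Omega)=\varnothing$. Put $g_\rho(\Omega)=\rho^{-\xi}\,\P[G_\rho(\Omega)]$. We will not need to know that $g_\rho$ has a scaling limit. Instead we use
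\[
 g_\rho^-(D)=\liminf_{\Omega\to D}g_\rho(\Omega),\qquad g_\rho^+(D)=\limsup_{\Omega\to D}g_\rho(\Omega),\qquad
 g^-=\liminf_{j\to\infty}g^-_{1/j},\qquad g^+=\limsup_{j\to\infty}g^+_{1/j}.
\]
The first two functions are semicontinuous in $D$, so all four are Borel. Let $F_0(D)=R(D)^{-\xi}f_0(\theta(D))$.

\begin{lemma}\label{lem:apriori}
There are absolute constants $c,C>0$ such that $cF_0(D)\le g_\rho^-(D)\le g_\rho^+(D)\le CF_0(D)$ whenever $0\in D$ and $\rho\le R(D)/32$.
\end{lemma}

\begin{proof}
Write $R=R(D)$ and let $\psi:\D\to D$ be conformal with $\psi(0)=0$. Koebe's theorems give $\psi(B_{1/32})\subset B_{R/16}$ and $B_{R/8}\subset\psi(B_{1/2})$. In the limit $\Omega\to D$, a boundary arc of harmonic measure $\theta$ is joined by a black path to $B_{R/16}$, or to $B_{R/8}$, with probability of order $\theta^{1/3}$. To see this, we may assume that $\theta$ is small and that the preimage of the arc is centered at $1$. For the upper bound, apply \ref{P1} in $\psi(\D\cap\{\operatorname{Re}z>2/3\})$ to crossings from the arc to the image of the vertical side. For the lower bound, apply it in $\psi(\D\cap\{\operatorname{Re}z>0\})$ to crossings from the arc to $\psi([-i/32,i/32])$.

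On $G_\rho(\Omega)$ there are three disjoint black crossings of $B_{R/16}\setminus B_\rho$, and a black path from $B_{R/8}$ to the arc of smaller harmonic measure. These events are independent, so \ref{P3} gives the upper bound.

For the lower bound, ask for the following black objects: three disjoint crossings of $B_{R/8}\setminus B_\rho$; three disjoint circuits around $0$ in $B_{R/8}\setminus B_{R/16}$; three disjoint paths from $B_{R/16}$ to $\partial\Omega$; and paths from $B_{R/16}$ to $I$ and to $J$. The second event has probability bounded below by RSW. So does the third, by Cardy's formula in the images of three disjoint sectors of $\D$. When all these events occur, an arm survives the deletion of any two sites, so $G_\rho(\Omega)$ holds by Menger's theorem. The Harris inequality and \ref{P3} finish the proof.
\end{proof}

\subsection{Cutting along a lowest crossing}

A \emph{crossing} of $\Omega$ is a black path $\eta$ from $J$ to $I$ with at least one site in $\Omega$. It cuts off $p$. A \emph{shortcut} for $\eta$ is a black path through the cut-off region that starts at a site of $\eta\cap\Omega$ and ends at another site of $\eta$ or on $S_\eta\setminus\{p\}$. A crossing with no shortcut is called a \emph{frontier}. Frontiers are the lowest crossings of the individual clusters, and they have the following properties.
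\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Whether a given path $\eta$ is a frontier does not depend on the sites inside $U_\eta$.
\item\label{F2} The cluster of any crossing $\eta'$ contains a frontier $\eta$ with $U_{\eta'}\subset U_\eta$. Indeed, taking a shortcut keeps the cluster and strictly enlarges $U_{\eta'}$.
\item\label{F3} If $\eta$ is a frontier, a black path from $\overline{U_\eta}\cap\Omega$ to $\partial\Omega\setminus\{p\}$ stays in $\overline{U_\eta}$, since otherwise it would contain a shortcut. In particular, every crossing in the cluster of $\eta$ lies in $\overline{U_\eta}$, and a cluster contains at most one frontier.
\item\label{F4} For $d>0$, the number of frontiers of diameter at least $d$ has an exponential tail, uniformly as $\Omega\to D$. Indeed, they are disjoint in $\Omega$ and each crosses one of finitely many fixed annuli, so RSW and BK apply.
\end{enumerate}

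\begin{lemma}[Cutting]\label{lem:cut}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is at most one frontier $\eta$ for which $G_\rho(U_\eta)$ holds. If there is one, then $G_\rho(\Omega)$ holds.
\item Let $\varepsilon>\rho$. Suppose that $G_\rho(\Omega)$ holds, that a black circuit in $\Omega$ surrounds $B_\varepsilon$, and that no arm ends at $p$. Then $G_\rho(U_\eta)$ holds for a frontier $\eta$ with $B_\varepsilon\subset U_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A family of disjoint arms can be \emph{rerouted} along any further arm. Follow the further arm backwards until it first meets a member of the family, and use the piece traversed as the new end of that member. If it meets no member, substitute it for one of them. The family stays disjoint, and one of its endpoints is now that of the further arm.

(a) Suppose that $G_\rho(U_\eta)$ holds. Some arm of $U_\eta$ ends on $\eta\cap\Omega$. Continuing it along $\eta$ in each direction gives arms of $\Omega$ to $I$ and to $J$, which together cover $\eta$. If $\eta'$ is a frontier with $B_\rho\subset U_{\eta'}$, then \ref{F3} gives $\eta\subset\overline{U_{\eta'}}$, and hence $U_\eta\subset U_{\eta'}$. Uniqueness follows by exchanging $\eta$ and $\eta'$.

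Next, reroute three disjoint arms of $U_\eta$ so that one ends on $\partial U_\eta\setminus\eta$. At most two then end on $\eta$, and we continue these along $\eta$, away from each other. This gives three disjoint arms of $\Omega$.

(b) Among three disjoint arms, two end on $I\cup J$. After rerouting this pair, one ends on $I$ and one on $J$. Take their pieces after their last visits to the circuit, and join them by the arc of the circuit on the side of $p$. This is a crossing $\eta'$ with $B_\varepsilon\subset U_{\eta'}$. Let $\eta$ be the frontier given by \ref{F2}. Its cluster meets $B_\rho$, so some arm of $U_\eta$ ends on $\eta\cap\Omega$. Three disjoint arms of $\Omega$, stopped on $\partial U_\eta$, are three disjoint arms of $U_\eta$.

It remains to show that one of these three arms avoids $\eta$, and thus ends on the other arc of $U_\eta$. Suppose instead that they first meet $\eta$ at $z_1,z_2,z_3$, in this order along $\eta$. The initial pieces of the first and third arms, joined by a lattice path in $B_\rho$, form a crosscut of $U_\eta$ from $z_1$ to $z_3$. It separates $z_2$ from the endpoint of the second arm in $\overline{U_\eta}$. But after $z_2$ the second arm avoids this crosscut, and it stays in $\overline{U_\eta}$ by \ref{F3}. This is a contradiction.
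\end{proof}

\subsection{The scaling limit of the frontiers}

\begin{lemma}\label{lem:limit}
Each marked domain $D$ carries a random family $\cF(D)$ of crosscuts from $J$ to $I$, with conformally invariant law, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\Omega_n\to D$. Along a subsequence there is a coupling in which, almost surely, each $\eta\in\cF(D)$ is the uniform limit of frontiers $\eta_n$ of $\Omega_n$. Moreover, for $d>0$ and large $n$, every frontier of diameter at least $d$ equals $\eta_n$ for one of the finitely many $\eta\in\cF(D)$ of diameter at least $d$.
\item There is a constant $c_0>0$ such that the intensity measure of $\cF(\D,p,q)$ is the restriction of $c_0\sN$ to $\{p\in S_\eta,\ q\notin S_\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Frontiers and the exploration path.}
Color $J$ black and $I$ white, and let $\Gamma_n$ be the exploration path of $\Omega_n$ from $p$ to $q$. A \emph{traverse} is a piece of a path that goes from $J$ to $I$ without touching the boundary in between. By RSW, the clusters adjacent to $p$ or $q$ have diameters tending to zero in probability, and we disregard them.

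Let $\eta$ be a frontier. Since $\eta$ is black and starts on $J$, the path $\Gamma_n$ crosses its last edge. Followed backwards from there, $\Gamma_n$ runs along the cluster of $\eta$ in the cut-off region. As there is no shortcut, it next touches the boundary at $p_\eta$, so this piece is a traverse. Erasing loops from the black sites along it gives a crossing in the closure of the cut-off region, which equals $\eta$ by \ref{F3}. Conversely, the black sites along a traverse contain a crossing. Two traverses border different clusters, because the white sites along the later one separate them. Thus frontiers correspond bijectively to traverses.

A frontier follows its traverse in order, and erasing loops does not increase the modulus of continuity, up to $O(\delta)$. So the frontiers are tight together with $\Gamma_n$. By \ref{P1}, we may pass to a subsequence and a coupling in which $\Gamma_n$ converges uniformly to an $\SLE_6$ curve $\Gamma$ and the frontiers converge too.

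\emph{Convergence of the traverses.}
Fix a closed subarc of $I$ or $J$. That $\Gamma_n$ touches its lattice approximation is a crossing event, so by \ref{P1} its probability tends to the probability that $\Gamma$ touches the subarc. If $\Gamma$ misses the subarc, so does $\Gamma_n$ for large $n$. The indicators therefore converge in probability. Along a further subsequence they converge almost surely, for all subarcs with endpoints in a countable dense set. The curve $\Gamma$ visits no boundary point twice, by the Markov property at rational times and because it misses each fixed boundary point. It follows that the sets of times at which $\Gamma_n$ touches $I$ and $J$ converge to the corresponding sets for $\Gamma$. Both sets accumulate at the initial and final times, and elsewhere they are closed and disjoint. Hence the macroscopic traverses of $\Gamma_n$ converge, one for one, to those of $\Gamma$.

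\emph{The limits are crosscuts.}
Let $\eta$ be the limit of the frontiers $\eta_n$ that belong to a traverse of $\Gamma$. Suppose that $\eta$ leaves a point $z$ and returns to it. Then so does $\Gamma$, and hence $z\in D$. For some $d>0$, every $\varepsilon>0$ and all large $n$, the annulus of radii $\varepsilon$ and $d$ about $z$ is crossed four times by $\eta_n$ and four times by $\Gamma_n$. This gives four black arms and two white arms, all disjoint. By \ref{P2} and a union bound over $O(\varepsilon^{-2})$ centers, this has probability zero.

So $\eta$ is a crosscut contained in the traverse, and the traverse does not enter $U_\eta$. Therefore $U_\eta$ is the component adjacent to $q$ of the complement of the traverse in $D$. This defines $\cF(D)$ as a conformally invariant function of $\Gamma$, and proves (a).

\emph{The intensity.}
Apart from the disregarded clusters, whether a path is a frontier depends only on the path and the region that it cuts off. This has two consequences. First, the intensities of $\cF(D,p,q)$ for different marks are restrictions of a single conformally invariant measure $\sN'_D$ on oriented crosscuts of $D$. Second, if $D'\subset D$ is a Jordan domain, then $\sN'_{D'}$ and $\sN'_D$ agree on crosscuts whose cut-off region has positive distance from $D\setminus D'$.

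The law of the endpoints under $\sN'_\D$ is M\"obius invariant and nonzero, and it is locally finite off the diagonal by \ref{F4}. It is therefore $c_0|u-v|^{-2}|du||dv|$ for some $c_0>0$. Let $\Phi:D'\to\D$ be conformal, where $D'\subset\D$ agrees with $\D$ near the closed counterclockwise arc from $u$ to $v$. By the two properties above, the conditional probability that $\eta$ avoids $\overline{\D\setminus D'}$, given endpoints $(u,v)$, is almost everywhere equal to
\begin{equation}\label{eq:restriction}
 \frac{|\Phi'(u)\Phi'(v)|\,|u-v|^2}{|\Phi(u)-\Phi(v)|^2}.
\end{equation}
By~\cite[Theorem~8.4]{LSW03}, the same probability for $\SLE_{8/3}(0;\varrho)$ is \eqref{eq:restriction} raised to the power $(\varrho+2)(3\varrho+10)/32$. This power is one for $\varrho=2/3$. Countably many such avoidance probabilities determine the law of a crosscut, so $\sN'_\D=c_0\sN$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eigen}}

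For a Borel function $F\ge0$ on marked domains containing $0$, put
\[
 \cP F(D)=\E\sum_{\eta\in\cF(D):\,0\in U_\eta}F(U_\eta).
\]
We claim that
\begin{equation}\label{eq:subsuper}
 \cP g^-\le g^-,\qquad g^+\le\cP g^+ .
\end{equation}
By Lemma~\ref{lem:cut}(a) and \ref{F1}, we have $\E\sum_\eta g_\rho(U_\eta)\le g_\rho(\Omega)$, where the sum runs over the frontiers of $\Omega$. Lemma~\ref{lem:limit}(a) and Fatou's lemma give $\cP g_\rho^-\le g_\rho^-$. A second use of Fatou's lemma gives the first inequality.

For the second, fix $D$, write $R=R(D)$, and take $\varepsilon>0$ small and $\rho\le\varepsilon/32$. Let $E_1$ be the event that no black circuit in $B_{R/8}$ surrounds $B_\varepsilon$. Let $E_2$ be the event that a black path joins $B_{R/8}$ to the $2\varepsilon$-neighborhood of $p$. By RSW, both have probability $o_\varepsilon(1)$ as $\Omega\to D$, where $o_\varepsilon(1)$ tends to zero with $\varepsilon$, uniformly in $\rho$. The event $E_1$ is decreasing and $G_\rho(\Omega)$ is increasing. The event $E_2$ is independent of the crossings of $B_{R/16}\setminus B_\rho$. So the Harris inequality and \ref{P3} give
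\[
 \limsup_{\Omega\to D}\rho^{-\xi}\,\P[G_\rho(\Omega)\cap(E_1\cup E_2)]=o_\varepsilon(1).
\]
On the rest of $G_\rho(\Omega)$, Lemma~\ref{lem:cut}(b) provides a frontier $\eta$ such that $B_\varepsilon\subset U_\eta$ and $G_\rho(U_\eta)$ holds. It separates $p$ from $B_\varepsilon$, and it has distance at least $\varepsilon$ from $p$ because $E_2$ fails. Its diameter is thus at least some $d=d(D,\varepsilon)>0$. We apply \ref{F1} and let $\Omega\to D$. By \ref{F4}, the reverse Fatou lemma applies, and it gives
\[
 g_\rho^+(D)\le\E\sum_{\eta\in\cF(D)}\one\{\diam\eta\ge d,\ B_\varepsilon\subset U_\eta\}\,g_\rho^+(U_\eta)+o_\varepsilon(1).
\]
The number of nonzero terms has finite mean by \ref{F4}, and each term is at most $C\varepsilon^{-\xi}$ by Lemma~\ref{lem:apriori}. Letting $\rho=1/j\to0$ and then $\varepsilon\to0$ completes the proof of~\eqref{eq:subsuper}.

Iterating~\eqref{eq:subsuper} and using Lemma~\ref{lem:apriori}, we find that for all $n\ge1$,
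\[
 c\,\cP^nF_0\le\cP^ng^-\le g^-\le CF_0,\qquad cF_0\le g^+\le\cP^ng^+\le C\,\cP^nF_0 .
\]
By Lemma~\ref{lem:limit}(b) and conformal invariance, $\cP$ maps $R^{-\xi}f(\theta)$ to $R^{-\xi}c_0\cK f(\theta)$. Hence $(c_0\cK)^nf_0\asymp f_0$, uniformly in $n$. The averages $f_N=N^{-1}\sum_{n=1}^N(c_0\cK)^nf_0$ are concave and symmetric. They satisfy $f_N\asymp f_0$ and $c_0\cK f_N-f_N=O(1/N)$. A subsequence converges pointwise to a concave symmetric function $f\asymp f_0$. Since $\cK f_0<\infty$, dominated convergence gives $f=c_0\cK f$.\qed

\section{Conformal welding and the equation for boundary lengths}\label{sec:weld}

Fix $f$ as in Proposition~\ref{prop:eigen}. Let $\gamma=\sqrt{8/3}$ and $Q=2/\gamma+\gamma/2=5\gamma/4$. Let $h$ be the free boundary Gaussian free field on $\D$ with covariance
\[
 G(z,z')=-\log|z-z'|-\log|1-z\overline{z'}|.
\]
We write $\nu_h$ for its $\gamma$-LQG boundary length measure and $Z=\nu_h(\partial\D)$. The measure $\nu_h$ is finite and nonatomic, and the mass of each arc has all negative moments~\cite{RV10}. For $p\in\partial\D$ and $y\in(0,1)$, let $p_y$ be the point at counterclockwise $\nu_h$-distance $yZ$ from $p$. Define
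\begin{equation}\label{eq:phi}
 \varphi(y)=\E\Bigl[Z^{-\sigma-1}\int_{\partial\D}f(\theta(p,p_y))\,\nu_h(dp)\Bigr].
\end{equation}
This function is positive and bounded. It is symmetric about $1/2$, because $f$ is symmetric and $p\mapsto p_y$ preserves $\nu_h$. Put $B(\ell,b)=(\ell b)^{-3/2}H(\log(\ell/b))$.

\begin{proposition}[Boundary-length equation]\label{prop:length}
There is a constant $k>0$ such that, for $0<y<1$,
\begin{equation}\label{eq:length}
 \varphi(y)=k\int_0^1w(y,z)M(z)\,dz,\qquad
 M(z)=\int_0^\infty(1-z+b)^\sigma\,\varphi\Bigl(\frac b{1-z+b}\Bigr)B(z,b)\,db .
\end{equation}
\end{proposition}

\subsection{Quantum disks and the kernel $B$}

Let $\cM(W)$ be the measure on two-pointed quantum disks of weight $W$, as in~\cite[Section~2]{AHS23}. Let $\cM(W;\ell,\ell')$ be its disintegration by the left and right boundary lengths, and let $|\cdot|$ denote total mass. We use three known results. The first is the finite-volume form of the welding theorems of~\cite{She16,DMS21}.
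\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} \cite[Theorem~2.2]{AHS23}. Let $W_1,W_2>0$. Cut a sample of $\cM(W_1+W_2;\ell,\ell')$ along an independent $\SLE_{\gamma^2}(W_1-2;W_2-2)$ between its marks. The left and right pieces have law
\[
 c_{W_1,W_2}\int_0^\infty\cM(W_1;\ell,b)\times\cM(W_2;b,\ell')\,db,\qquad c_{W_1,W_2}\in(0,\infty).
\]
\item\label{Q2} \cite[Section~7.2]{AHS23}. We have $|\cM(\gamma^2/2;\ell,b)|\propto(\ell b)^{4/\gamma^2-1}(\ell^{4/\gamma^2}+b^{4/\gamma^2})^{-2}$.
\item\label{Q3} \cite[Section~3.2]{ARS}. Let $\cM_\bullet(W)$ be $\cM(W)$ with an added interior point, integrated against quantum area. Let $\LF$ be the law of $\phi=h-\gamma\log|\cdot|+\mathbf c$, where $\mathbf c$ is independent of $h$ and has the infinite law $e^{(\gamma-Q)c}\,dc$ on $\R$. The law of the quantum surface $(\D,\phi,0,p,q)$ is a constant multiple of
\[
 \cM_\bullet(2+\gamma^2)\ \text{ under }\ \LF(d\phi)\,\frac{|dp||dq|}{|p-q|^2},\qquad
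 \cM_\bullet(2)\ \text{ under }\ \LF(d\phi)\,\nu_\phi(dp)\,\nu_\phi(dq).
\]
\end{enumerate}
In~\cite{ARS}, \ref{Q3} is stated in the half-plane for every $W>\gamma^2/2$, in terms of a Liouville field with one bulk insertion $\gamma$ and two boundary insertions $\beta=Q+\gamma/2-W/\gamma$. We have written two cases in the disk. For $W=2+\gamma^2$ we have $\beta=0$, and the boundary insertions disappear. For $W=2$ we have $\beta=\gamma$, and they amount to points integrated against $\nu_\phi$.

\begin{lemma}\label{lem:B}
We have $|\cM(\gamma^2;b,\ell)|\propto B(\ell,b)$. Moreover,
\begin{equation}\label{eq:moments}
 \int_\R H(t)\,dt=\frac14,\qquad \frac12\int_\R t^2H(t)\,dt=\frac{4\pi^2}{27}-1<1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha(t)=\cosh^{-2}(3t/4)$ and $\alpha_\pm(t)=e^{\pm t/2}\alpha(t)$. The expression in \ref{Q2} equals $\alpha(\log(\ell/b))/(4\ell b)$. Taking total masses in \ref{Q1} with $W_1=W_2=\gamma^2/2$ gives
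\[
 |\cM(\gamma^2;b,\ell)|\propto\frac1{\ell b}\int_0^\infty\alpha\Bigl(\log\frac\ell v\Bigr)\alpha\Bigl(\log\frac vb\Bigr)\frac{dv}{v^2}
 =(\ell b)^{-3/2}(\alpha_+*\alpha_-)\Bigl(\log\frac\ell b\Bigr).
\]
We compare the Fourier transforms of $\alpha_+*\alpha_-$ and $H$, using the classical integral
\[
 \int_\R\frac{e^{zt}\,dt}{\cosh t+\cos\omega}=\frac{2\pi\sin\omega z}{\sin\omega\,\sin\pi z},\qquad|\operatorname{Re}z|<1,\quad 0<\omega<\pi .
\]
Its limit as $\omega\to0$ gives $\int e^{zt}\alpha(t)\,dt\propto z/\sin(2\pi z/3)$ for $|\operatorname{Re}z|<3/2$. So, for imaginary $z$,
\[
 \int_\R e^{zt}(\alpha_+*\alpha_-)(t)\,dt\propto
 \frac{(z+\frac12)(z-\frac12)}{\sin(\frac{2\pi z}3+\frac\pi3)\sin(\frac{2\pi z}3-\frac\pi3)}=\frac{1-4z^2}{1+2\cos(4\pi z/3)}.
\]
Differentiation shows that $H=L_0q_0$ for $q_0(t)=\frac{3\sqrt3}{4\pi}(2\cosh(t/2)+1)^{-1}$. The case $\omega=\pi/3$ then gives
\[
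 \int_\R e^{zt}H(t)\,dt=\Bigl(\frac14-z^2\Bigr)\frac{3\sin(2\pi z/3)}{\sin2\pi z}=\frac34\cdot\frac{1-4z^2}{1+2\cos(4\pi z/3)}.
\]
Thus $\alpha_+*\alpha_-\propto H$. Expanding the last expression at $z=0$ gives~\eqref{eq:moments}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:length}}

\emph{Averaging the marks.}
Insert $f=c_0\cK f$ into~\eqref{eq:phi}. Parametrizing $\partial\D$ by $\nu_h/Z$ and using~\eqref{eq:K} and~\eqref{eq:w}, we obtain
\begin{equation}\label{eq:averaged}
 \varphi(y)=c_0\int\E\bigl[Z^{-\sigma}w\bigl(y,\nu_h(S_\eta)/Z\bigr)\bigr]\,\sN_f(d\eta).
\end{equation}

\emph{Welding.}
Sample $(\phi,\eta)$ from $\one\{0\in U_\eta\}\,\LF(d\phi)\,\sN(d\eta)$. Let $\psi:\D\to U_\eta$ be conformal with $\psi(0)=0$, and put
\[
 X=\phi\circ\psi+Q\log|\psi'|,\qquad p=\psi^{-1}(p_\eta),\qquad q=\psi^{-1}(q_\eta),\qquad\ell=\nu_\phi(S_\eta).
\]
Let $b$ and $\ell'$ be the $\nu_X$-lengths of the counterclockwise arcs from $p$ to $q$ and from $q$ to $p$. Then $\theta(p,q)=\theta(U_\eta)$ and $\ell+\ell'=\nu_\phi(\partial\D)$. Apply \ref{Q1} with $W_1=2$ and $W_2=\gamma^2$, for which the curve is $\SLE_{8/3}(0;\frac23)$. Add a point integrated against the quantum area of the left piece, and integrate out the right piece by Lemma~\ref{lem:B}. By \ref{Q3}, the law of $(X,p,q,\ell)$ modulo rotations is
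\begin{equation}\label{eq:welded}
 k_1\,\LF(dX)\,\nu_X(dp)\,\nu_X(dq)\,B(\ell,b)\,d\ell
\end{equation}
for a constant $k_1\in(0,\infty)$.

\emph{Tilting.}
Let $\overline X$ be the average of $X$ over $\partial B_{1/2}$, and let $\omega$ be the image under $\psi$ of the uniform probability measure on this circle. Write $R=R(U_\eta)=|\psi'(0)|$. The mean value property gives
\[
 \overline X=(h,\omega)-\gamma\log\frac R2+Q\log R+\mathbf c,\qquad
 \operatorname{Var}(h,\omega)=-\log\frac R2,\qquad
 \int G(\cdot,z)\,\omega(dz)=0\ \text{ on }\partial\D .
\]
By the last identity, an exponential tilt by $(h,\omega)$ shifts $h$ by a continuous function that vanishes on $\partial\D$, and so does not change the law of $\nu_h$. Hence, given $\eta$, the Gaussian variable $(h,\omega)$ is independent of $\nu_h$. Take $\lambda=\frac\gamma2(\sigma+\frac12)$, so that
\[
 \lambda(Q-\gamma)-\frac{\lambda^2}2=\frac{1/4-\sigma^2}3=-\xi,\qquad\lambda+\gamma-Q=\frac{\gamma\sigma}2 .
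\]
Integrating out $(h,\omega)$ replaces $e^{\lambda\overline X}$ by $C_\lambda R^{-\xi}e^{\lambda\mathbf c}$, where $C_\lambda=2^{\lambda\gamma+\lambda^2/2}$. In terms of the perimeter $L=e^{\gamma\mathbf c/2}Z$, the tilted law of $\mathbf c$ is
\begin{equation}\label{eq:zeromode}
 e^{\gamma\sigma c/2}\,dc=\frac2\gamma\,Z^{-\sigma}L^{\sigma-1}\,dL .
\end{equation}

\emph{Comparing the two sides.}
We integrate the nonnegative, rotation invariant quantity
\[
 \frac{\gamma\sigma}{2C_\lambda}\,e^{\lambda\overline X}f(\theta(p,q))\,w\Bigl(y,\frac\ell{\ell+\ell'}\Bigr)\one\{\ell+\ell'\le1\}
\]
in two ways. Under the law of $(\phi,\eta)$, the integral is $\varphi(y)/c_0$ by~\eqref{eq:zeromode} and~\eqref{eq:averaged}.

Under~\eqref{eq:welded}, we apply the tilting step to $X$ itself, with $\psi$ the identity and $L=\ell'+b$. Write $q=p_v$, so that $b=vL$ and $\nu_X(dp)\,\nu_X(dq)=L^2Z^{-1}\nu_h(dp)\,dv$. Since $L\,dL\,dv=d\ell'\,db$, the integral is
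\[
 k_1\sigma\iiint(\ell'+b)^\sigma\varphi\Bigl(\frac b{\ell'+b}\Bigr)B(\ell,b)\,w\Bigl(y,\frac\ell{\ell+\ell'}\Bigr)\one\{\ell+\ell'\le1\}\,d\ell\,d\ell'\,db .
\]
Substitute $(\ell,\ell',b)=u\,(z,1-z,b')$. As $B$ is homogeneous of degree $-3$, the variable $u$ contributes $\int_0^1u^{\sigma-1}du=1/\sigma$, and we are left with $k_1\int_0^1w(y,z)M(z)\,dz$. This proves~\eqref{eq:length} with $k=c_0k_1$.\qed

\section{An estimate at the endpoints}\label{sec:estimate}

The KPZ relation takes the Euclidean boundary exponent $1/3$ to the quantum exponent $1/2$. We need this with bounds that are sharp up to constants.

\begin{proposition}\label{prop:sqrt}
We have $\varphi(y)\asymp\sqrt{y(1-y)}$ on $(0,1)$.
\end{proposition}

\begin{proof}
The function $\varphi$ is positive and symmetric, and it is concave by~\eqref{eq:length}. It therefore suffices to consider small $y$.

\emph{Half-plane coordinates.}
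By rotation invariance and Girsanov's theorem, $\varphi(y)$ is a constant times the expectation of $Z^{-\sigma-1}f(\theta(p,p_y))$ at $p=1$, computed for the field $h-\gamma\log|\cdot-1|$. Map $\D$ to the upper half-plane so that $e^{2\pi i\theta}\mapsto\tan\pi\theta$. The field $h$ becomes $\mathfrak h-A$, where $\mathfrak h$ is a free boundary field with average zero on the unit semicircle and $A$ is its average against the Cauchy distribution on $\R$. Subtracting $A$ only multiplies our integrand by $e^{\gamma(\sigma+1)A/2}$. By Girsanov's theorem again, this factor may be replaced, up to a constant, by a bounded continuous deterministic shift of $\mathfrak h$. Since $f\asymp f_0$, we conclude that
\begin{equation}\label{eq:rooted}
 \varphi(y)\asymp\E\bigl[|\mu|^{-\sigma-1}\min\{|v_y|,1\}^{1/3}\bigr].
\end{equation}
Here $\mu$ is a finite measure on $\R$, equal to a positive continuous deterministic function times $\nu_{\mathfrak h-\gamma\log|\cdot|}$. The point $v_y$ is reached from $0$ by moving to the right along $\R\cup\{\infty\}$ through $\mu$-mass $y|\mu|$.

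Split $\mathfrak h$ into its semicircle averages and its independent, scale invariant lateral part. In the coordinates $\pm e^{-t}$, the measure $\nu_{\mathfrak h-\gamma\log|\cdot|}$ then takes the form $e^{Y_t}m_\pm(dt)$, where
\[
 Y_t=\sqrt{4/3}\;\mathsf B_t-t/3,
\]
$\mathsf B$ is a two-sided standard Brownian motion, and $m_\pm$ are stationary random measures independent of $\mathsf B$. The variance is $\gamma^2/2=4/3$ and the drift is $-\frac\gamma2(Q-\gamma)=-1/3$. For $t\ge0$ put
\[
 N=\mu[1,2],\qquad N_t=\int_t^\infty e^{Y_u-Y_t}\,m_+(du),\qquad\text{so that}\quad\mu[0,e^{-t}]\asymp e^{Y_t}N_t .
\]
The law of $N_t$ does not depend on $t$. Both $N$ and $N_t$ are finite and have all negative moments, and the pair $(N,N_t)$ is independent of $Y_t$.

\emph{Upper bound.}
We have
\[
 \min\{|v_y|,1\}^{1/3}\le\int_0^\infty e^{-t/3}\,\one\{\mu[0,e^{-t}]\le y|\mu|\}\,dt .
\]
On the event in the integrand, $|\mu|\ge c\min\{N,N_t\}\max\{1,e^{Y_t}/y\}$. The resolvent of Brownian motion with drift is
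\[
 \int_0^\infty e^{-t/3}\,\P[Y_t\in dz]\,dt=\min\{e^{z/2},e^{-z}\}\,dz .
\]
By~\eqref{eq:rooted} and independence,
\[
 \varphi(y)\le C\int_\R\max\{1,e^z/y\}^{-\sigma-1}e^{z/2}\,dz=C'\sqrt y .
\]

\emph{Lower bound.}
Let $\tau$ be the first time $t\ge0$ at which $Y_t=\log y$. The martingale $e^{-Y_t/2-t/3}$ is bounded up to time $\tau$, so $d\widehat\P=y^{-1/2}e^{-\tau/3}\,d\P$ defines a probability measure. The only effect of this change is to lower the drift of $Y$ from $-1/3$ to $-1$ on $[0,\tau]$. So, under $\widehat\P$, the variable $N$ keeps its law, $N_\tau$ has the original law of $N_0$, and $|\mu|$ is stochastically smaller than under $\P$. Hence there is $K>1$, independent of $y$, such that the event
\[
 E=\{|\mu|\le K,\ N\ge1/K,\ \mu[0,e^{-\tau}]\le Ky\}
\]
has $\widehat\P[E]\ge1/2$. If $y<K^{-4}$, then on $E$ we have $\mu[0,e^{-\tau}]\le K^2y|\mu|<N$, and so $e^{-\tau}\le v_{K^2y}\le2$. By~\eqref{eq:rooted},
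\[
 \varphi(K^2y)\ge c\,\E[e^{-\tau/3}\one_E]=c\sqrt y\;\widehat\P[E]\ge\frac c2\sqrt y .\qedhere
\]
\end{proof}

\section{A maximum principle and the main theorem}\label{sec:main}

We first note that $T_s$ is close to convolution with $H$ at infinity. Let $0<s<2$. The functions $\log x$ and $\log a$ are $1$-Lipschitz, so $W_s(t,u)\le e^{|s-1||t-u|}$. Moreover, $W_s(t,u)=1+O(e^{-|t|/2})$ when $|t-u|\le|t|/2$. Finally, $0<H(t)\le Ce^{-|t|}$ and $|s-1|<1$. It follows that if $v$ is Borel and grows at most linearly, then $T_sv$ is continuous and, for some $c>0$,
\begin{equation}\label{eq:close}
 T_sv(t)=(H*v)(t)+O(e^{-c|t|}).
\end{equation}

\subsection{Two lemmas on bounded solutions}

The first lemma identifies the constant $k$.

\begin{lemma}\label{lem:constant}
Let $0<s<2$ and $k>0$. If $r\in C^2(\R)$ satisfies $r\asymp1$ and $L_0r=kT_sr$, then $k=1$, and $r$ has limits at $\pm\infty$.
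\end{lemma}

\begin{proof}
Put $m(t)=\int_{|t|}^\infty(u-|t|)H(u)\,du\ge0$. By~\eqref{eq:moments}, $m''=H-\frac14\delta_0$ and $\int m<1$. The bounded function $v=r+m*r$ satisfies
\[
 v''=H*r-L_0r=(1-k)\,H*r+O(e^{-c|t|})
\]
by~\eqref{eq:close}. Since $H*r\asymp1$, the boundedness of $v$ forces $k=1$. Then $v'$ converges exponentially fast at $\pm\infty$, and its limits vanish because $v$ is bounded. So $v$ has limits at $\pm\infty$. The same holds for the uniformly convergent series $r=v-m*v+m*m*v-\cdots$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $0<s<2$, and let $r_1,r_2\in C^2(\R)$ be strictly positive and bounded. If $L_0r_1\le T_sr_1$ and $L_0r_2\ge T_sr_2$, then $r_1/r_2$ is constant.
\end{lemma}

\begin{proof}
Write $\cL=L_0-T_s$. If $v\ge0$ is $C^2$, grows at most linearly and vanishes at $t$, then
\begin{equation}\label{eq:touch}
 \cL v(t)=-v''(t)-T_sv(t)\le0,\quad\text{with equality only if }v\equiv0 .
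\end{equation}
Let $V(t)=(1+t^2)^{1/4}$. By~\eqref{eq:moments} and~\eqref{eq:close},
\[
 \cL V(t)=-V''(t)+\int_\R H(u)\Bigl[V(t)-\frac{V(t+u)+V(t-u)}2\Bigr]du+O(e^{-c|t|}).
\]
For large $|t|$, the bracket is nonnegative on $|u|\le|t|/2$ by concavity, and the rest of the integral is exponentially small. As $-V''(t)\sim\frac14|t|^{-3/2}$, we have $\cL V>0$ outside some interval $[-t_0,t_0]$.

For small $\varepsilon>0$, the function $(r_1-\varepsilon V)/r_2$ is positive at $0$ and negative near infinity. It therefore attains a maximum $K_\varepsilon>0$ at some point $t_\varepsilon$. The function $v=K_\varepsilon r_2+\varepsilon V-r_1\ge0$ vanishes at $t_\varepsilon$ and satisfies $\cL v\ge\varepsilon\cL V$. By~\eqref{eq:touch}, $|t_\varepsilon|\le t_0$. At any limit point of $t_\varepsilon$ as $\varepsilon\to0$, the ratio $r_1/r_2$ attains a global maximum $K$. Now $v=Kr_2-r_1\ge0$ has a zero and satisfies $\cL v\ge0$, so $v\equiv0$ by~\eqref{eq:touch}.
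\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Existence.}
Put $r(t)=\varphi(x(t))/\sqrt{x(t)a(t)}$. This function is even, and $r\asymp1$ by Proposition~\ref{prop:sqrt}. In the integral defining $M(x(t))$, substitute $b=a(t)e^u$. Then
\[
 a(t)+b=\frac{a(t)}{a(u)},\qquad\frac b{a(t)+b}=x(u),\qquad\frac{x(t)}b=e^{t-u},\qquad db=b\,du,
\]
and we obtain
\[
 (x(t)a(t))^{3/2}M(x(t))=\int_\R H(t-u)\,a(t)^{1+\sigma}a(u)^{1-\sigma}r(u)\,du .
\]
Replacing $(t,u)$ by $(-t,-u)$ exchanges $x$ and $a$. Hence
\[
 (x(t)a(t))^{3/2}\bigl[M(x(t))+M(a(t))\bigr]=T_\sigma r(t).
\]
In particular, $M(y)+M(1-y)$ is continuous. Since $-\partial_y^2w(y,z)=\delta_z+\delta_{1-z}$, equation~\eqref{eq:length} shows that $\varphi\in C^2(0,1)$ and $-\varphi''(y)=k[M(y)+M(1-y)]$. Using $x'=xa$ and $(xa)^{-1/2}=2\cosh(t/2)$, we get
\[
 L_0r(t)=-(x(t)a(t))^{3/2}\varphi''(x(t))=k\,T_\sigma r(t).
\]
By Lemma~\ref{lem:constant}, $k=1$ and $r$ has limits at $\pm\infty$. They are equal because $r$ is even, and positive because $r\asymp1$. Thus $s_*=\sigma$ admits a solution of the required kind. By the definition of $\sigma$, we have $3/2<s_*<2$ and $\xi_3=(s_*^2-1/4)/3$.

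\emph{Uniqueness.}
By Lemma~\ref{lem:max}, two positive bounded solutions with the same parameter are proportional. Suppose that $r_1,r_2$ are positive bounded solutions with parameters $0<s_1<s_2<2$, and put $\vartheta=s_1/s_2$. Concavity gives $z^\vartheta\le\vartheta r_2(t)^{\vartheta-1}z+(1-\vartheta)r_2(t)^\vartheta$ for $z>0$. Apply this to $z=(x(t)/x(u))^{s_2}r_2(u)$ and multiply by $H(t-u)x(t)x(u)$. Do the same with $a$ in place of $x$, add the two inequalities, and integrate in $u$. Since $x(t)x(u)+a(t)a(u)<1$ and $\int H=1/4$, the result is
\[
 T_{s_1}(r_2^\vartheta)<\vartheta r_2^{\vartheta-1}T_{s_2}r_2+\frac{1-\vartheta}4\,r_2^\vartheta
 =-\vartheta r_2^{\vartheta-1}r_2''+\frac14r_2^\vartheta\le L_0(r_2^\vartheta).
\]
By Lemma~\ref{lem:max} with $s=s_1$, the function $r_2^\vartheta$ is a multiple of $r_1$. This contradicts the strict inequality, so the parameter $s_*$ is unique.\qed

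{\footnotesize
\begin{thebibliography}{NQSZ23}

\bibitem[AHS23]{AHS23} M.~Ang, N.~Holden, and X.~Sun, \emph{Conformal welding of quantum disks}, Electron. J. Probab. \textbf{28} (2023); arXiv:2009.08389.

\bibitem[AHS24]{AHS24} M.~Ang, N.~Holden, and X.~Sun, \emph{Integrability of SLE via conformal welding of random surfaces}, Comm. Pure Appl. Math. \textbf{77} (2024), 2651--2707.

\bibitem[ARS25]{ARS} M.~Ang, G.~Remy, and X.~Sun, \emph{FZZ formula of boundary Liouville CFT via conformal welding}, J. Eur. Math. Soc. \textbf{27} (2025); arXiv:2104.09478.

\bibitem[BN11]{BN11} V.~Beffara and P.~Nolin, \emph{On monochromatic arm exponents for 2D critical percolation}, Ann. Probab. \textbf{39} (2011), 1286--1304.

\bibitem[Cai26]{Cai26} G.~Cai, \emph{Monochromatic arm exponents for critical planar percolation}, preprint, arXiv:2611.05101 (2026).

\bibitem[CN06]{CN06} F.~Camia and C.~M.~Newman, \emph{Two-dimensional critical percolation: the full scaling limit}, Comm. Math. Phys. \textbf{268} (2006), 1--38.

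\bibitem[CN07]{CN07} F.~Camia and C.~M.~Newman, \emph{Critical percolation exploration path and $\mathrm{SLE}_6$: a proof of convergence}, Probab. Theory Related Fields \textbf{139} (2007), 473--519.

\bibitem[DMS21]{DMS21} B.~Duplantier, J.~Miller, and S.~Sheffield, \emph{Liouville quantum gravity as a mating of trees}, Ast\'erisque \textbf{427} (2021).

\bibitem[DS11]{DS11} B.~Duplantier and S.~Sheffield, \emph{Liouville quantum gravity and KPZ}, Invent. Math. \textbf{185} (2011), 333--393.

\bibitem[LSW02]{LSW02} G.~F.~Lawler, O.~Schramm, and W.~Werner, \emph{One-arm exponent for critical 2D percolation}, Electron. J. Probab. \textbf{7} (2002), no.~2.

\bibitem[LSW03]{LSW03} G.~F.~Lawler, O.~Schramm, and W.~Werner, \emph{Conformal restriction: the chordal case}, J. Amer. Math. Soc. \textbf{16} (2003), 917--955.

\bibitem[MW26]{MW26} J.~Miller and W.~Werner, \emph{On the direct SLE-martingale approach to the integrability of conformal loop ensembles}, preprint, arXiv:2610.31648 (2026).

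\bibitem[NQSZ23]{NQSZ} P.~Nolin, W.~Qian, X.~Sun, and Z.~Zhuang, \emph{Backbone exponent for two-dimensional percolation}, preprint, arXiv:2309.05050 (2023).

\bibitem[RV10]{RV10} R.~Robert and V.~Vargas, \emph{Gaussian multiplicative chaos revisited}, Ann. Probab. \textbf{38} (2010), 605--631.

\bibitem[She16]{She16} S.~Sheffield, \emph{Conformal weldings of random surfaces: SLE and the quantum gravity zipper}, Ann. Probab. \textbf{44} (2016), 3474--3545.

\bibitem[Smi01]{Smi01} S.~Smirnov, \emph{Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{333} (2001), 239--244.

\bibitem[SW01]{SW01} S.~Smirnov and W.~Werner, \emph{Critical exponents for two-dimensional percolation}, Math. Res. Lett. \textbf{8} (2001), 729--744.

\bibitem[Wer05]{Wer05} W.~Werner, \emph{Conformal restriction and related questions}, Probab. Surv. \textbf{2} (2005), 145--190.

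\end{thebibliography}
}
\end{document}
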